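\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathrm{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ex}{ex}
\newcommand{\bX}{\mathbf X}
\newcommand{\bA}{\mathbf A}
\newcommand{\bi}{\mathbf i}
\let\phi=\varphi

\title[Joint global fluctuations: a short proof]
{A short proof of the central limit theorem for Wigner and deterministic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Male, Mingo, P\'ech\'e and
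Speicher on the joint fluctuations of traces of Wigner and deterministic
matrices, including their formula for the covariance. The proof also shows that
permutation invariance can be replaced by the condition that the
pseudo-variances are real.
\end{abstract}

\maketitle

\section{Introduction}

In this article, a Hermitian random matrix $X=\frac1{\sqrt N}(x_{ij})$ of size
$N$ is called a Wigner matrix when:
\begin{itemize}
\item the variables $x_{ij}$, $i\le j$, are independent and centered, with all
moments finite;
\item the $x_{ii}$ have a common law on $\mathbb R$, the $x_{ij}$ with $i<j$
have a common law on $\mathbb C$, and these two laws are the same for all $N$;
\item $\E|x_{12}|^2=1$.
\end{itemize}

At first order the laws of the entries play no role. The spectrum is
asymptotically semicircular \cite{Wig55}, and a family $\bX$ of independent
Wigner matrices is asymptotically free from a bounded convergent family $\bA$ of
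deterministic matrices \cite{Voi91,Dyk93,AGZ}. At second order one studies
\[
Z_N(p)=\Tr p(\bX,\bA)-\E\big[\Tr p(\bX,\bA)\big]
\]
for $^*$-polynomials $p$. The limit is described by second order freeness for
\textsc{gue} matrices \cite{MS06}, and by its real version for \textsc{goe}
matrices \cite{Red14}. For other entries the fourth cumulant appears, even with
a single matrix \cite{KKP96}.

The general case was settled by Male, Mingo, P\'ech\'e and Speicher \cite{MMPS}.
The limit is Gaussian, and its covariance is a sum over annular non-crossing
pairings that involves Hadamard products and transposes of the deterministic
matrices. Their proof expands moments in injective traces of graphs. It bounds
these with the theorem of Mingo and Speicher on two-edge connected components
\cite{MS12} and a pruning procedure, and finally reassembles the injective traces
into ordinary ones.

Several later works treat parts or variants of this theorem. Bao and Mu\~noz
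George \cite{BM24} obtain quantitative central limit theorems from bounds on
cumulants of traces. They also rely on \cite{MS12}, and they assume that the odd
cumulants of the entries vanish. Cumulants of traces without deterministic
matrices are computed in \cite{MM24}. Reker \cite{Rek23a,Rek23b}, extending
\cite{CES}, uses multi-resolvent local laws to treat regular functions of one
Wigner matrix, and recovers the covariance formula in that setting by solving a
recursion. Diagonal deterministic matrices are considered in \cite{BCDF}.

We prove the full theorem of \cite{MMPS} from three observations.
\begin{enumerate}
\item A joint cumulant of Wigner entries is exactly a linear combination of
products of Kronecker deltas. No index is ever required to differ from another,
so there are no injective traces and no M\"obius inversion. The four
coefficients of the covariance formula are already coefficients of this
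combination.
\item A sum over a graph that can be drawn with $\ell$ trails is $O(N^\ell)$.
This takes a few lines, and replaces the theorem of \cite{MS12}.
\item With this bound, one rooted spanning tree disposes of all odd cumulants of
the off-diagonal entries. This replaces the pruning procedure.
\end{enumerate}
Apart from the method of moments and the usual description of annular
non-crossing pairings by their number of cycles, we quote only two results: the
formula for cumulants of products, and Euler's theorem on trails.

Several ingredients are borrowed. Our graph $\Gamma$ is a contracted form of the
graph of deterministic components of \cite{MMPS}, where the two shapes of the
leading terms are also found. Starting from cumulants of products is as in
\cite{MM24,BM24}. Lemma~\ref{lem:count} is a version of the count of closed walks
of Anderson and Zeitouni \cite{AZ06}, see \cite[\S2.1.7]{AGZ}. The statement of
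Lemma~\ref{lem:trail} is a weak form of the bound of \cite{MS12} (see also
\cite[Appendix A]{BS10}). Its proof uses the familiar device of imposing
equalities of indices by averaging auxiliary unitaries, as in Pisier
\cite{Pis00}.

Section~\ref{sec:results} contains the statements. We estimate the cumulants in
Section~\ref{sec:bound} and compute the covariance in Section~\ref{sec:limit}.

\section{Presentation of the results}\label{sec:results}

\subsection*{Assumptions on the matrices}

Let $\bX$ be a family of independent Wigner matrices and $\bA$ a family of
deterministic matrices. Each matrix of $\bX$ has three \emph{parameters}
\[
\theta=\E[x_{12}^2],\qquad \eta=\E[x_{11}^2],\qquad
k_4=\kappa(x_{12},x_{12},\bar x_{12},\bar x_{12})=\E|x_{12}|^4-2-|\theta|^2 .
\]
Here $\kappa$ is the classical joint cumulant, which is $\mathbb C$-linear in
each argument. The number $\theta$ is the \emph{pseudo-variance}. We write
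$\circ$ for the entry-wise product and $A^t$ for the transpose of $A$.

\begin{hypothesis}\label{hyp:X}
For each matrix of $\bX$, the variables $x_{12}$ and $\bar x_{12}$ have the same
law.
\end{hypothesis}

\begin{hypothesis}\label{hyp:A}
Each matrix of $\bA$ has operator norm bounded in $N$, and the limit
\[
\phi_{(\circ)}(a,b)=\lim_{N\to\infty}\tfrac1N\Tr\big[a(\bA)\circ b(\bA)\big]
\]
exists for all $^*$-polynomials $a,b$. If some matrix of $\bX$ has $\theta\ne0$,
we also require the existence of
\[
\phi_{(t)}(a,b)=\lim_{N\to\infty}\tfrac1N\Tr\big[a(\bA)\,b(\bA)^t\big].
\]
\end{hypothesis}

We put $\phi(a)=\phi(a^t)=\phi_{(\circ)}(a,1)$ and $\phi(ab^t)=\phi_{(t)}(a,b)$.

\subsection*{Statement on convergence}

\begin{theorem}[\cite{MMPS}]\label{thm:clt}
Under Hypotheses \ref{hyp:X} and \ref{hyp:A}, the finite-dimensional marginals
of $(Z_N(p))_p$ converge, in moments and in law, to those of a centered Gaussian
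process $(z(p))_p$.
\end{theorem}

\subsection*{Description of the covariance}

Set $\phi^{(2)}(p,q)=\E[z(p)z(q)]$. This form determines the process, because
$\overline{Z_N(p)}=Z_N(p^*)$. Monomials with no Wigner letter have $Z_N=0$. By
linearity and traciality it is thus enough to consider
\[
p=x_1a_1\cdots x_ma_m,\qquad q=x_{m+1}a_{m+1}\cdots x_{m+n}a_{m+n},
\]
where $m,n\ge1$, each $x_k$ stands for a matrix $X_k$ of $\bX$ (repetitions are
allowed), and each $a_k$ for a $^*$-monomial $A_k$ in $\bA$ (possibly the
identity). The reversal of $q$ is
\[
s(q)=x_{m+n}\,a_{m+n-1}^t\,x_{m+n-1}\cdots a_{m+1}^t\,x_{m+1}\,a_{m+n}^t .
\]

The two cycles of $\gamma=(1,\dots,m)(m+1,\dots,m+n)$ are called
\emph{circles}. A \emph{through string} of a pairing $\sigma$ of $[m+n]$ is a
pair that meets both circles. A pairing with at least one through string is
\emph{annular non-crossing} exactly when its Kreweras complement
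$K(\sigma)=\sigma\gamma$ has $(m+n)/2$ cycles \cite{MN04}. We use this as the
definition.

Let $NC_2(p,q)$ be the set of these pairings that are \emph{non-mixing}, meaning
that $X_k$ and $X_l$ are the same member of $\bX$ for every pair $\{k,l\}$. For
$j=1,2$, let $NC_2^{(j)}(p,q)$ be the subset of those with exactly $j$ through
strings, all carrying the same Wigner matrix. We write $\eta_\sigma$ and
$k_{4,\sigma}$ for the parameters of that matrix. For any $\sigma\in NC_2(p,q)$,
let $\theta_\sigma$ be the product of the pseudo-variances of its through
strings, with one factor per string, and let
\[
\phi_{K(\sigma)}(p,q)=\prod_{(j_1,\dots,j_d)\in K(\sigma)}\phi(a_{j_1}\cdots a_{j_d}).
\]

A \emph{through cycle} of $K(\sigma)$ is a cycle that meets both circles. As we
check in Section~\ref{sec:cov}, it can be written
$(j_1,\dots,j_c,j_{c+1},\dots,j_d)$, with $j_1,\dots,j_c$ in the first circle and
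the other elements in the second. We obtain $\widetilde\phi_{K(\sigma)}(p,q)$
from $\phi_{K(\sigma)}(p,q)$ by giving each through cycle the factor
\[
\phi_{(\circ)}(a_{j_1}\cdots a_{j_c},\,a_{j_{c+1}}\cdots a_{j_d})
\]
in place of $\phi(a_{j_1}\cdots a_{j_d})$. The same notation applies to the pair
$(p,s(q))$, with the letters of $s(q)$ numbered from left to right.

\begin{theorem}[\cite{MMPS}]\label{thm:cov}
Under Hypotheses \ref{hyp:X} and \ref{hyp:A},
\begin{equation}\label{eq:main}
\begin{split}
\phi^{(2)}(p,q)={}&\sum_{\sigma\in NC_2(p,q)}\phi_{K(\sigma)}(p,q)
+\sum_{\sigma\in NC_2(p,s(q))}\theta_\sigma\,\phi_{K(\sigma)}(p,s(q))\\
&+\sum_{\sigma\in NC_2^{(1)}(p,q)}(\eta_\sigma-1-\theta_\sigma)\,\widetilde\phi_{K(\sigma)}(p,q)
+\sum_{\sigma\in NC_2^{(2)}(p,q)}k_{4,\sigma}\,\widetilde\phi_{K(\sigma)}(p,q).
\end{split}
\end{equation}
The second sum is omitted when all pseudo-variances vanish.
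\end{theorem}

Theorems \ref{thm:clt} and \ref{thm:cov} together are Theorems 3--6 of
\cite{MMPS}, where the summand of the second sum is written
$\theta_\sigma\cdot(\phi_{(t)})_{K(\sigma)}$. The authors of \cite{MMPS} regard
Hypothesis~\ref{hyp:X} as technical, and it is not assumed in the one-matrix
results of \cite{Rek23a,Rek23b}. A small addition to the proof gives the
following.

\begin{theorem}\label{thm:ext}
Theorems \ref{thm:clt} and \ref{thm:cov} remain true if Hypothesis~\ref{hyp:X} is
replaced by the assumption that all pseudo-variances are real.
\end{theorem}

\section{Boundedness of cumulants}\label{sec:bound}

Fix $r\ge2$ and cut $[M]$ into non-empty consecutive intervals $I_1,\dots,I_r$,
again called circles. Let $\gamma$ be the permutation that has these intervals,
in increasing order, as its cycles. With $X_k$ and $A_k$ as above, we study
\[
\kappa_r=\kappa(\Tr P_1,\dots,\Tr P_r),\qquad P_j=\prod_{k\in I_j}X_kA_k ,
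\]
where the products are taken in increasing order. Implicit constants may depend
on everything except $N$.

\subsection{Expansion in terms of graphs}

Introduce a second copy $k'$ of each $k\in[M]$. For $\bi:[M]\cup[M]'\to[N]$, put
$\xi_k=\sqrt N\,X_k(i_k,i_{k'})$. The formula of Leonov and Shiryaev \cite{LS59},
valid for any random variables with finite moments, states that
\[
\kappa\Big(\prod_{k\in I_1}\xi_k,\dots,\prod_{k\in I_r}\xi_k\Big)
=\sum_{\tau}\prod_{B\in\tau}\kappa(\xi_k:k\in B).
\]
The sum is over the \emph{connecting} partitions $\tau$ of $[M]$, those whose
join with $\{I_1,\dots,I_r\}$ has one block. Expanding the traces, we get
\begin{equation}\label{eq:LS}
\kappa_r=N^{-M/2}\sum_\tau\sum_{\bi}\ \prod_{B\in\tau}\kappa(\xi_k:k\in B)\
\prod_{k=1}^M A_k(i_{k'},i_{\gamma(k)}).
\end{equation}
The entries are centered, and a cumulant vanishes if its arguments fall into two
independent groups. We may therefore keep only the \emph{admissible} partitions:
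the connecting ones in which every block has at least two elements and carries a
single Wigner matrix.

\begin{definition}\label{def:gluing}
Let $B$ be a block carrying the matrix $\frac1{\sqrt N}(x_{ij})$. A
\emph{gluing} of $B$ is a partition $\rho$ of $B\cup B'$ of one of the following
two kinds. Its parts are called \emph{classes}.
\begin{itemize}
\item A \emph{split} gluing $\rho=\{U,V\}$ has two classes and separates $k$ from
$k'$ for every $k\in B$. Its weight $w(\rho)$ is the joint cumulant of
$|B\cap U|$ copies of $x_{12}$ and $|B\cap V|$ copies of $\bar x_{12}$. By
Hypothesis~\ref{hyp:X}, this is symmetric in $U$ and $V$.
\item The \emph{diagonal} gluing has the single class $B\cup B'$. Its weight is
the cumulant of order $|B|$ of $x_{11}$ minus the sum of the weights of all split
gluings of $B$.
\end{itemize}
\end{definition}

With these weights,
\begin{equation}\label{eq:delta}
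\kappa(\xi_k:k\in B)=\sum_{\rho}w(\rho)\,
\mathbf 1\big[\,\bi\text{ is constant on each class of }\rho\,\big].
\end{equation}
Indeed, if the sets $\{i_k,i_{k'}\}$, $k\in B$, are not all equal, both sides
vanish. If they all equal the same two-element set, exactly one indicator is
non-zero. It belongs to a split gluing, whose weight is the left side. If they
all equal the same singleton, every indicator is $1$, and the weights add up to
the cumulant of $x_{11}$.

A pair $\{k,l\}$ has three gluings:
\[
\begin{array}{l|l|l}
\text{name}&\text{classes}&\text{weight}\\ \hline
\text{opposite}&\{k,l'\},\ \{k',l\}&1\\
\text{parallel}&\{k,l\},\ \{k',l'\}&\theta\\
\text{diagonal}&\{k,k',l,l'\}&\eta-1-\theta
\end{array}
\]
A split gluing with $|B\cap U|=|B\cap V|=2$ has weight $k_4$.

\begin{definition}
A \emph{diagram} $D$ is an admissible partition together with a gluing of each
block. Its weight $w(D)$ is the product of the weights of these gluings. Its
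\emph{deterministic graph} $G=G(D)$ has the classes as vertices. For each
$k\in[M]$ it has an edge $e_k$, carrying $A_k$, from the class of $k'$ to the
class of $\gamma(k)$.
\end{definition}

All graphs may have loops and multiple edges. For a directed graph $G$ with a
matrix $A_e$ on each edge $e$, we write
\[
\Tr[G]=\sum_{\psi}\prod_{e}A_e\big(\psi(\text{source of }e),\psi(\text{target of }e)\big),
\]
where $\psi$ ranges over \emph{all} maps from the vertices to $[N]$. This
quantity is multiplicative over connected components. Inserting \eqref{eq:delta}
in \eqref{eq:LS} gives the exact formula
\begin{equation}\label{eq:expansion}
\kappa_r=N^{-M/2}\sum_D w(D)\,\Tr[G(D)].
\end{equation}
Neither the finite set of diagrams nor their weights depend on $N$.

\subsection{Contribution from deterministic matrices}

A \emph{trail} is a walk, open or closed, that repeats no edge. It may follow
edges in either direction.

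\begin{lemma}\label{lem:trail}
If $G$ has no isolated vertex and its edges can be partitioned into $\ell$
trails, then $|\Tr[G]|\le N^\ell\prod_e\|A_e\|$.
\end{lemma}

\begin{proof}
A trail with $d$ edges makes $d+1$ visits to vertices. Give every visit of every
trail its own summation index. We recover $\Tr[G]$ by imposing $i_\alpha=i_\beta$
for each pair of distinct visits $\alpha,\beta$ to the same vertex. For each such
pair take a fresh family of independent uniform signs
$\varepsilon(1),\dots,\varepsilon(N)$, and write
\[
\mathbf 1[i_\alpha=i_\beta]=\E\big[\varepsilon(i_\alpha)\varepsilon(i_\beta)\big].
\]
For fixed signs the sum factorizes over the trails. Hence $\Tr[G]$ is the
expectation of a product of $\ell$ terms of the form
\[
u^t\,\Lambda_0Y_1\Lambda_1\cdots Y_d\Lambda_d\,u,\qquad u=(1,\dots,1)^t .
\]
Here the $\Lambda_j$ are diagonal unitary matrices, and $Y_1,\dots,Y_d$ are the
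matrices met along the trail, transposed when the edge is followed backwards.
Since $\|u\|^2=N$, such a term has modulus at most $N\prod_j\|Y_j\|$.
\end{proof}

We combine this with Euler's theorem: the edges of a connected graph with at
least one edge and with $2h$ vertices of odd degree can be partitioned into
$\max(1,h)$ trails.

In $G(D)$ the degree of a class is its cardinality, which is $|B|$ for a split
block $B$ and $2|B|$ for a diagonal one. We call $D$ \emph{odd} if some block of
odd size is split, and \emph{even} otherwise. Let $v=v(D)$ be the number of
connected components of $G(D)$. In an even diagram each component is a single
trail, so
\begin{equation}\label{eq:even}
\Tr[G(D)]=O(N^{v})\qquad\text{if $D$ is even.}
\end{equation}

\begin{example}
The expansion of $\kappa(\Tr XA_1,\Tr XA_2XA_3)$ contains a third cumulant times
$N^{-3/2}\sum_{i,j}A_2(j,j)A_1(j,i)A_3(i,i)$. Taking absolute values of the
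entries gives only $O(1)$. The graph is a single trail, so the term is in fact
$O(N^{-1/2})$.
\end{example}

\subsection{The topological analysis}

\begin{definition}
The \emph{graph of components} $\Gamma=\Gamma(D)$ has the $v$ components of
$G(D)$ as vertices and the blocks as edges. A split block joins the components
that contain its two classes. A diagonal block is a loop at the component that
contains its class.
\end{definition}

We view $k\in B$ as a \emph{step} along the edge $B$, from the component of $k$
to the component of $k'$. Because of the edge $e_k$, the elements $k'$ and
$\gamma(k)$ lie in the same component. So the steps of each circle form a closed
walk on $\Gamma$, and these $r$ walks together use the edge $B$ exactly $|B|$
times. Since the partition is connecting, $\Gamma$ is connected and every walk
shares an edge with another walk.

\begin{lemma}\label{lem:odd}
If $D$ is odd, then $\Tr[G(D)]=O(N^{(M-1)/2})$.
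\end{lemma}

\begin{proof}
Let $h\ge1$ be the number of split blocks of odd size, so that $G$ has $2h$
vertices of odd degree. Let $g$ be the number of components of $G$ with no such
vertex. By Euler's theorem, $G$ can be partitioned into $g+h$ trails.

Root a spanning tree of $\Gamma$ at a component that has a vertex of odd degree.
Each of the $g$ components above is joined to its parent by an edge. These $g$
edges are distinct. None of them is a split block of odd size, since both classes
of such a block have odd degree. Therefore
\[
M\ge 2g+3h\ge 2(g+h)+1,
\]
and Lemma~\ref{lem:trail} concludes the proof.
\end{proof}

Given a spanning tree $T$ of $\Gamma$, define the \emph{excess} of a block by
$\ex(B)=|B|-2$ if $B\in T$, and $\ex(B)=|B|$ otherwise. Excesses are
non-negative, and
\begin{equation}\label{eq:excess}
\sum_B\ex(B)=M-2(v-1).
\end{equation}

\begin{lemma}\label{lem:count}
Every diagram satisfies $v\le M/2+1-r/2$.
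\end{lemma}

\begin{proof}
Let each walk select one of its edges: an edge outside $T$ if it has one, and
otherwise an edge that it shares with another walk. By \eqref{eq:excess}, it is
enough to show that each $B$ is selected at most $\ex(B)$ times.

This is clear if $B\notin T$. Suppose that $B\in T$ is selected by $j\ge1$ walks.
These are closed walks in the tree $T$, so each uses $B$ at least twice. If
$j\ge2$, then $|B|\ge2j\ge j+2$. If $j=1$, then $|B|\ge3$ because $B$ is shared.
\end{proof}

When $r=2$, we call a diagram \emph{leading} if it is even and $v=M/2$.

\begin{proposition}\label{prop:cumulants}
For $r\ge3$ we have $\kappa_r=O(N^{-1/2})$. Moreover,
\begin{equation}\label{eq:leading}
\kappa_2=\sum_{D\text{ leading}}w(D)\prod_{C}\tfrac1N\Tr[C]+O(N^{-1/2}),
\end{equation}
where $C$ ranges over the components of $G(D)$.
\end{proposition}

\begin{proof}
In \eqref{eq:expansion}, an odd diagram contributes $O(N^{-1/2})$ by
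Lemma~\ref{lem:odd}. An even diagram contributes $O(N^{v-M/2})$ by
\eqref{eq:even}. By Lemma~\ref{lem:count}, the integer $2v-M$ is at most $-1$,
unless $r=2$ and the diagram is leading.
\end{proof}

\section{Characterization of the limit}\label{sec:limit}

We now take $r=2$ and $M=m+n$, with the monomials $p$ and $q$ of
Section~\ref{sec:results}.

\subsection{The leading diagrams}

\begin{lemma}\label{lem:types}
A leading diagram is of one of the following types.
\begin{enumerate}
\item[(a)] All blocks are pairs, and all through strings are opposite.
\item[(b)] All blocks are pairs, and all through strings are parallel.
\item[(c)] All blocks are pairs, and the only through string is diagonal.
\item[(d)] One block has four elements. It is not a loop of $\Gamma$, and each
walk crosses it once in each direction. All other blocks are pairs contained in
one circle.
\end{enumerate}
In every case, the pairs contained in one circle are opposite. In types
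\textup{(a)--(c)}, the graph $\Gamma$ has a unique cycle, its edges are the
through strings, and each walk goes around it exactly once.
\end{lemma}

\begin{proof}
Fix a spanning tree $T$. By \eqref{eq:excess}, the excesses add up to $2$. An
edge outside $T$ has excess at least $2$. An edge of $T$ is not a loop, so it is
split, and its size and excess are even. Thus exactly one block has non-zero
excess, and there are two possibilities. Either $\Gamma$ is a tree, one block has
size four and the others are pairs; or $\Gamma$ has a unique cycle and all blocks
are pairs.

A \emph{bridge} is an edge whose removal disconnects $\Gamma$. A closed walk
crosses a bridge equally often in the two directions. Hence a pair that is a
bridge lies in one circle and is opposite.

If $\Gamma$ is a tree, the edge shared by the two walks must then be the block of
size four. It is a bridge, so each walk crosses it once in each direction. This
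is type (d).

Suppose that $\Gamma$ has a unique cycle. There is a through string, and all
through strings lie on the cycle, since the other edges are bridges. If the cycle
is a loop, it is the only through string, and its three gluings give types (a),
(b) and (c).

Otherwise, orient the cycle. A closed walk enters each vertex as often as it
leaves it, and its net number of crossings of a bridge is zero. So its net number
of crossings is the same for all edges of the cycle. On a through string this
number is $\pm1$ for each of the two walks. Both walks therefore use every edge
of the cycle. As these edges are pairs, each walk uses each of them exactly once,
always in the same sense of rotation. We are in type (a) if the two walks turn in
opposite senses, and in type (b) if they turn in the same sense.
\end{proof}

\subsection{Computation of the covariance}\label{sec:cov}

We show that the four types give the four sums of \eqref{eq:main}, in order.

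\subsubsection*{Type \textup{(a)}}
Let $\sigma$ be any non-mixing pairing with a through string, and let $D_\sigma$
be the diagram in which all its pairs are opposite. It is even and has weight
$1$. Each vertex $\{k,\sigma(k)'\}$ of $G(D_\sigma)$ has one incoming edge,
$e_{\gamma^{-1}(k)}$, and one outgoing edge, $e_{\sigma(k)}$. So $G(D_\sigma)$ is
a disjoint union of directed cycles, which are the cycles of
$\sigma\gamma=K(\sigma)$. It follows that $D_\sigma$ is leading if and only if
$\sigma\in NC_2(p,q)$. A cycle $C=(j_1,\dots,j_d)$ has
$\Tr[C]=\Tr(A_{j_1}\cdots A_{j_d})$, so the term of $D_\sigma$ in
\eqref{eq:leading} tends to $\phi_{K(\sigma)}(p,q)$.

Before going on, we describe the through cycles for $\sigma\in NC_2(p,q)$. Call
the classes of the through strings \emph{junctions}. By the description above,
they are exactly the vertices at which a cycle of $G(D_\sigma)$ passes from one
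circle to the other. By Lemma~\ref{lem:types}, the through strings form a cycle of
$\Gamma(D_\sigma)$, so each component of $G(D_\sigma)$ contains zero or two
junctions. A through cycle thus has the form $(j_1,\dots,j_c,j_{c+1},\dots,j_d)$
announced in Section~\ref{sec:results}. Merging its two junctions produces a
graph $\widetilde C$ with
\begin{equation}\label{eq:pinch}
\begin{split}
\Tr[\widetilde C]&=\sum_i(A_{j_1}\cdots A_{j_c})(i,i)\,(A_{j_{c+1}}\cdots A_{j_d})(i,i)\\
&=\Tr\big[(A_{j_1}\cdots A_{j_c})\circ(A_{j_{c+1}}\cdots A_{j_d})\big].
\end{split}
\end{equation}

\subsubsection*{Type \textup{(b)}}
Read the second circle backwards, and exchange the roles of $k$ and $k'$ on it.
This is a bijection from the diagrams of $(p,q)$ to those of $(p,s(q))$. On the
deterministic graph, it reverses the edges of the second circle and transposes
their matrices. So it changes neither the components $C$ nor the values $\Tr[C]$.
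It exchanges parallel and opposite through strings, and it keeps opposite pairs
within a circle opposite.

The leading diagrams of type (b) therefore correspond to the leading diagrams of
type (a) for $(p,s(q))$, that is, to the pairings $\sigma\in NC_2(p,s(q))$. The
original diagram has weight $\theta_\sigma$. Its term is zero if
$\theta_\sigma=0$, and otherwise tends to
$\theta_\sigma\,\phi_{K(\sigma)}(p,s(q))$. The limit exists by
Hypothesis~\ref{hyp:A}, since a through cycle gives a word in $\bA$ times the
transpose of a word in $\bA$.

\subsubsection*{Types \textup{(c)} and \textup{(d)}}
Let $\sigma$ be a non-mixing pairing with one through string, or with two through
strings that carry the same Wigner matrix. We build an even diagram
$\widetilde D_\sigma$ by merging classes of $D_\sigma$.
\begin{itemize}
\item If there is one through string, merge its two classes. The weight becomes
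$\eta_\sigma-1-\theta_\sigma$.
\item If the through strings are $\{k_1,l_1\}$ and $\{k_2,l_2\}$, with $k_1,k_2$
in the first circle, unite them into one block with the two classes
\[
\{k_1,l_1'\}\cup\{k_2',l_2\}\qquad\text{and}\qquad\{k_1',l_1\}\cup\{k_2,l_2'\}.
\]
The weight becomes $k_{4,\sigma}$.
\end{itemize}
Every leading diagram of type (c) or (d) equals $\widetilde D_\sigma$ for exactly
one $\sigma$. For type (d), one finds $\sigma$ by pairing, inside the block of
size four, each step of the first walk with the step of the second walk that has
the opposite direction.

We claim that $\widetilde D_\sigma$ is leading if and only if $D_\sigma$ is.
Merging vertices cannot increase the number of components, so
Lemma~\ref{lem:count} gives
\[
v(\widetilde D_\sigma)\le v(D_\sigma)\le M/2 .
\]
This proves one implication. Conversely, let $D_\sigma$ be leading. Its through
strings form the cycle of $\Gamma(D_\sigma)$, and the first walk goes around this
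cycle once. A single through string is then a loop. If there are two, the step
$k_1$ ends in the component where $k_2$ starts, and vice versa. In both cases we
merge precisely the two junctions of each through cycle. The number of components
is unchanged, which proves the claim.

Types (c) and (d) are thus indexed by $NC_2^{(1)}(p,q)$ and $NC_2^{(2)}(p,q)$. By
\eqref{eq:pinch}, the product over the components of $G(\widetilde D_\sigma)$ in
\eqref{eq:leading} tends to $\widetilde\phi_{K(\sigma)}(p,q)$.

\begin{proof}[Proof of Theorems \ref{thm:clt} and \ref{thm:cov}]
Adding the four types in \eqref{eq:leading}, we see that
$\kappa_2=\E[Z_N(p)Z_N(q)]$ tends to the right side of \eqref{eq:main}. By
multilinearity and Proposition~\ref{prop:cumulants}, for arbitrary
$^*$-polynomials the second cumulants of the centered variables $Z_N(p)$
converge, and their higher joint cumulants tend to $0$. Since
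$\overline{Z_N(p)}=Z_N(p^*)$, the same holds for their real and imaginary parts.
All joint moments therefore converge to those of a centered Gaussian process.
Gaussian laws are determined by their moments, so convergence in law follows.
\end{proof}

\subsection{Matrices without permutation invariance}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Hypothesis~\ref{hyp:X} was used only for Definition~\ref{def:gluing} and
\eqref{eq:delta}. Order the classes of each split gluing as $(U,V)$, and let
$\omega$ be the cumulant of Definition~\ref{def:gluing}. If $\bi$ equals $i$ on
$U$ and $j$ on $V$, the left side of \eqref{eq:delta} is $\omega$ for $i<j$ and
$\bar\omega$ for $i>j$. So \eqref{eq:delta} still holds if we give this gluing the
weight
\[
\operatorname{Re}\omega+\sqrt{-1}\,(\operatorname{Im}\omega)\,\sgn(j-i),\qquad\sgn(0)=0,
\]
and use the numbers $\operatorname{Re}\omega$ to define the diagonal weight. The
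graph sums in \eqref{eq:expansion} now contain up to $M/2$ additional factors
$\sgn(j-i)$, where $i$ and $j$ are the indices of two vertices.

We treat these factors by the standard Fourier argument for triangular
truncation, see \cite{Bha00}. Write $\chi(y)=\exp(2\pi\sqrt{-1}\,y)$ and
$f_N(y)=\sum_{|d|<N}\sgn(d)\chi(-dy)$. For $i,j\in[N]$,
\[
\sgn(j-i)=\int_0^1f_N(y)\,\chi(jy)\,\chi(-iy)\,dy .
\]
Summing geometric series gives $|f_N(y)|\le2\min(N,1/\sin\pi y)$, so that
$\int_0^1|f_N|=O(\log N)$. For fixed $y$, the factors $\chi(jy)$ and $\chi(-iy)$
can be absorbed in the diagonal unitary matrices in the proof of
Lemma~\ref{lem:trail}. That bound thus loses at most a factor
$O((\log N)^{M/2})$, and all diagrams that were negligible remain so.

In a leading diagram, every $\omega$ is equal to $1$, $\theta$ or $k_4$. These
numbers are real, and a diagonal pair still has weight $\eta-1-\theta$. The
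leading terms are therefore unchanged.
\end{proof}

\begin{remark}
The condition $\theta\in\mathbb R$ cannot be dropped. Let $S$ be the cyclic
shift for which $\Tr XS=\sum_iX(i,i+1)$, with indices modulo $N$. Then
$\E[(\Tr XS)^2]\to\theta$ and $\E[(\Tr XS^t)^2]\to\bar\theta$. The sequence equal
to $S$ for even $N$ and to $S^t$ for odd $N$ satisfies Hypothesis~\ref{hyp:A},
but for non-real $\theta$ the covariance has no limit.
\end{remark}

\end{document}
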